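\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ZZ}{\mathbf Z}\newcommand{\QQ}{\mathbf Q}\newcommand{\FF}{\mathbf F}
\newcommand{\Aone}{\mathbf A^1}\newcommand{\PP}{\mathbf P}\newcommand{\Gm}{\mathbf G_m}
\newcommand{\G}{\mathsf G}\newcommand{\D}{\mathrm D}\newcommand{\SH}{\mathrm{SH}}
\newcommand{\DM}{\mathrm{DM}^{\mathrm{eff}}}\newcommand{\Lat}{\mathrm{Lat}}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\gr}{\operatorname{gr}}\newcommand{\re}{\operatorname{Re}}
\newcommand{\KGL}{\mathrm{KGL}}\newcommand{\SL}{\mathrm{SL}}

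\title{On Tensor Powers of the Multiplicative Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the question whether the motivic complex $\ZZ(n)[n]$ is the $\Aone$-localization of the $n$-th derived tensor power of $\Gm$, formed without transfers. For $n\ge2$ the answer is negative over every perfect field and at every prime $\ell$. For odd $\ell$ invertible in a non-real field, the two complexes agree modulo $\ell$ in their top $\ell-1$ degrees and differ in the next one. Rationally, they agree precisely when $n$ is odd or the field is not formally real, and otherwise they differ by a Witt sheaf.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{SV}, Suslin and Voevodsky constructed the motivic complexes $\ZZ(n)$ predicted by Beilinson \cite{Be}. One starts from the sheaf of units $\G=\mathcal O^\times\simeq\ZZ(1)[1]$ and takes its $\Aone$-localized tensor powers among sheaves \emph{with transfers}. It is through the transfers that algebraic cycles enter the construction. If we leave them out, we obtain a more elementary complex and a comparison map
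\[
\mu_n\colon B_n:=L_{\Aone}\bigl(\G\otimes^L_{\ZZ}\cdots\otimes^L_{\ZZ}\G\bigr)\longrightarrow\ZZ(n)[n],
\]
where the $n$ factors are tensored as Nisnevich sheaves of abelian groups. Is $\mu_n$ an equivalence? We know this description of motivic cohomology as a suggestion attributed to Beilinson, although we cannot point to a printed formulation by him.

There is evidence in its favor. By the work of Morel \cite{Mo12}, both sides have the Milnor $K$-theory sheaf $K^M_n$ as their top cohomology. The theorems of Ayoub \cite{Ay} and Vezzani \cite{Ve} imply that $\mu_n$ becomes a rational equivalence once one imposes \'etale descent and inverts relative Frobenius maps. Two related results recover motivic cohomology without cycles. Asok, Fasel and Hopkins \cite{AFH} identify $\mathbf A^n\setminus0$ rationally with a motivic Eilenberg--Mac Lane space over non-real fields. Bachmann and Hopkins \cite{BH} build $K(\ZZ_{(p)}(n),2n)$ from $K(\ZZ_{(p)}(1),2)$ in characteristic $p$, using finite \'etale transfers and norms. None of these results decides the question, and the answer turns out to be negative.

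\begin{theorem}[See Theorem~\ref{thm:fail}]
Let $k$ be a perfect field, let $n\ge2$ and let $\ell$ be any prime. Then $B_n$ and $\ZZ(n)[n]$ are not equivalent, even after localizing at $\ell$. The map $H_i(\mu_n)\otimes\ZZ_{(\ell)}$ fails to be an isomorphism for some $1\le i\le\ell-1$.
\end{theorem}

We then determine what remains true. With finite coefficients, the bound $\ell-1$ is sharp.

\begin{theorem}[See Theorem~\ref{thm:range}]
Suppose moreover that $k$ is not formally real, and that $\ell$ is odd and invertible in $k$. Then $H_i(\mu_n/\ell)$ is an isomorphism for $i<\ell-1$. For $i=\ell-1$ it is an epimorphism with nonzero kernel.
\end{theorem}

We do not locate the first failure for odd $\ell$ when $k$ is real or has characteristic $\ell$. With rational coefficients the answer is complete. Let $\mathbf W$ denote the unramified Witt sheaf.

\begin{theorem}[See Theorem~\ref{thm:rat}]
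Over any perfect field, the cone of $\mu_n\otimes\QQ$ is zero for odd $n$, and is $\mathbf W\otimes\QQ[n]$ for even $n\ge2$.
\end{theorem}

For instance, the group that $B_2$ offers in place of the finite group $K_3^{\mathrm{ind}}(\QQ)$ has rank one.

The argument has three steps:
\begin{enumerate}
\item Forget the transfers on $\G$, add them back freely, and compute the resulting motive by functor homology (Proposition~\ref{prop:motive}).
\item Use this to show that the symmetric group does not act on $B_n$ by the sign, as it does on $\ZZ(n)[n]$.
\item For the positive results, estimate the motive of the cone of $\mu_n$. Then return to the cone itself by means of the projection formula and Bachmann's stabilization theorem (Lemma~\ref{lem:hur}).
\end{enumerate}

\subsection{Overview}
\begin{itemize}
\item Section~\ref{sec:prelim} states the results that we quote and derives a criterion for connectivity.
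\item Section~\ref{sec:motive} computes the motive of the sheaf of units.
\item Section~\ref{sec:fail} shows that the comparison fails at every prime.
\item Section~\ref{sec:range} treats finite and rational coefficients.
\end{itemize}

\subsection{Conventions and notation}
The base field $k$ is perfect, of exponential characteristic $e$. Sheaves are Nisnevich sheaves on smooth $k$-schemes. We work with $\infty$-categories, and tensor products are derived. Indexing is homological: $H_i$ is the $i$-th homology sheaf, and \emph{$c$-connective} means that homology (or homotopy) vanishes in degrees $<c$. We write $\Gm$ for the pointed scheme, $\G$ for the abelian sheaf that it represents, and $E/\ell$ for the cone of $\ell\colon E\to E$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Complexes, spectra and motives}
Let $\D(k)$ and $\SH^{S^1}(k)$ be the categories of $\Aone$-local complexes of sheaves and of $\Aone$-local sheaves of spectra. In both cases the localization $L=L_{\Aone}$ is obtained by iterating the singular construction and Nisnevich localization. It preserves connectivity \cite{Mo05}. We use the same symbol for a complex and its underlying spectrum. There are adjunctions
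\[
\gamma^*:\D(k)\rightleftarrows\DM(k):\gamma_*,\qquad
\sigma^\infty:\SH^{S^1}(k)\rightleftarrows\SH(k):\omega^\infty
\]
with symmetric monoidal left adjoints. For a ring $R$ we also have the symmetric monoidal left adjoint $M_R\colon\SH^{S^1}(k)\to\DM(k,R)$ that sends $\Sigma^\infty_+X$ to the motive of $X$. An object is \emph{$d$-effective} if it lies in the localizing subcategory generated by the images of the $\Gm^{\wedge d}\wedge X_+$, with $X$ smooth.

\subsubsection{}
Put $Z_n=\gamma_*\ZZ(n)[n]$, so that $Z_1\simeq\G$. The map $\mu_n\colon B_n\to Z_n$ comes from the lax symmetric monoidal structure of $\gamma_*$. It is compatible with separable extension of the base field. The symmetric group acts trivially on $\ZZ(n)$ in the homotopy category \cite[Proposition 15.7]{MVW}, so
\begin{equation}\label{eq:sign}
\mu_n\circ s=\operatorname{sgn}(s)\,\mu_n\qquad(s\in\Sigma_n).
\end{equation}

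\subsubsection{}
The internal mapping object from $\ZZ(j)[j]$ to $K^M_m/\ell$ in $\DM(k)$ is the $j$-fold contraction. This is $K^M_{m-j}/\ell$ for $j\le m$, and zero for $j>m$. Hence $(m+1)$-effective motives have no nonzero maps to shifts of $K^M_m/\ell$. Moreover, for a complex of abelian groups $\Theta$ and $j\le m$,
\begin{equation}\label{eq:contr}
\Hom\bigl(\Theta\otimes\ZZ(j)[j],\,K^M_m/\ell\,[i]\bigr)=\Hom_{\D(\ZZ)}\bigl(\Theta,\,K^M_{m-j}(k)/\ell\,[i]\bigr).
\end{equation}
For Milnor $K$-groups and sheaves, $/\ell$ denotes the ordinary quotient.

\subsection{Results from the literature}

\begin{theorem}\label{thm:cited}
Let $R$ be $\QQ$, or $\FF_\ell$ with $\ell$ invertible in $k$.
\begin{enumerate}
\item \textup{(Levine \cite{Le}; see also \cite{BE}.)} The functor $\omega^\infty$ preserves $d$-effective objects. The spectrum $H\ZZ$ is effective, and the $j$-th slice of $\KGL$ is $\Sigma^{2j,j}H\ZZ$.
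\item \textup{(Bachmann \cite[\S4]{Ba23}, building on \cite{BY}.)} The functor $\sigma^\infty$ induces an equivalence between the hearts of the categories of $3$-effective objects. In particular, if $E\in\SH^{S^1}(k)$ is bounded below and $3$-effective, and $\sigma^\infty E$ is $c$-connective, then $E$ is $c$-connective.
\item \textup{(Projection formula; \cite{RO}, \cite[Theorem 5.8]{HKO}, \cite[\S5]{EK}.)} For $E\in\SH^{S^1}(k)$, the motivic spectrum underlying the stabilization of $M_R(E)$ is $HR\wedge\sigma^\infty E$.
\item \textup{(Ayoub \cite[Annexe B]{Ay}, Vezzani \cite{Ve}.)} With rational coefficients, $\gamma^*$ is the localization at \'etale-local equivalences and relative Frobenius maps. In particular, $\gamma^*\gamma_*\to\mathrm{id}$ is a rational equivalence.
\item \textup{(Voevodsky \cite{Vo}, Hoyois--Kelly--\O stv\ae r \cite[Theorem 3.2]{HKO}.)} For $p\ge2n$ and $\ell$ invertible in $k$, the reduced mod $\ell$ motive of $K(\ZZ[1/e](n),p)$ is a direct sum of motives $\FF_\ell(b)[a]$ with $a\ge2b$ and $b\ge n$.
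\end{enumerate}
\end{theorem}

\subsection{Real realization}\label{ssec:real}
After inverting $2$, every $E\in\SH(k)$ splits as $E^+\oplus E^-$, where the Hopf map $\eta$ acts as zero on $E^+$ and invertibly on $E^-$. If $k$ is not formally real, then $W(k)[1/2]=0$, so $E^-=0$.

Now take $k=\QQ$ and use rational coefficients. Let $\re$ be the colimit-preserving symmetric monoidal functor from complexes of sheaves to complexes of vector spaces that sends $\QQ[X]$ to $C_*(X(\mathbf R);\QQ)$. It inverts $\Aone$-equivalences. Its right adjoint sends $\QQ$ to $\mathcal W\colon X\mapsto C^*(X(\mathbf R);\QQ)$. We use the following facts \cite{Ba18,ALP,Sch}:
\begin{itemize}
\item Real realization identifies $\SH(\QQ)^-_\QQ$ with the derived category of $\QQ$-vector spaces. Thus $(\sigma^\infty E)^-=0$ if $\re E=0$.
\item The complex $\mathcal W$ represents real \'etale cohomology with coefficients in $\QQ$. It is concentrated in degree $0$, and $\mathcal W\simeq\omega^\infty(\mathbf 1_\QQ^-)\simeq\mathbf W\otimes\QQ$.
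\end{itemize}
Since $\RHom(E,\mathcal W)$ is the dual of $\re E$, the functor $\re$ inverts real \'etale local equivalences. One such is $\QQ\to\mathcal W$, so $\re\mathcal W\simeq\QQ$. Finally, $\mathbf 1^-_\QQ$ is $d$-effective for all $d$ because $\eta$ is invertible on it. The same then holds for $\mathcal W$, by Theorem~\ref{thm:cited}(1).

\subsection{Detecting connectivity}

\begin{lemma}\label{lem:hur}
Let $E\in\SH^{S^1}(k)$ be bounded below and $3$-effective. Suppose either that $R=\QQ$ and $E$ is rational, or that $R=\FF_\ell$ for an odd prime $\ell$ invertible in $k$ and $E$ is killed by a power of $\ell$. If $(\sigma^\infty E)^-=0$ and $M_R(E)$ is $c$-connective, then $E$ is $c$-connective.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:cited}(2), it is enough to show that $\sigma^\infty E$ is $c$-connective. Suppose not, and let $\pi$ be its lowest nonzero homotopy module, in degree $i<c$. The spectrum $HR$ is connective, with zeroth homotopy module $(K^{MW}_*/\eta)\otimes R$. Since $\eta$ acts as zero on $\pi$, the $i$-th homotopy module of $HR\wedge\sigma^\infty E$ is $\pi$ in the first case and $\pi/\ell\pi$ in the second. Both are nonzero. But $HR\wedge\sigma^\infty E$ is $c$-connective by Theorem~\ref{thm:cited}(3), since stabilizing and forgetting transfers preserve connectivity.
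\end{proof}

\section{The motive of the sheaf of units}\label{sec:motive}

In this section we compute $\gamma^*\G$. The idea of resolving an abelian sheaf by the free abelian sheaves on its powers is due to Mac Lane and Breen \cite{Br}. We use it in the language of functor homology.

\subsection{Linearization}
Let $\Lat$ be the category of finitely generated free abelian groups, and let $t(N)=\Hom(N,\ZZ)$. For a functor $\Phi$ from $\Lat$ to a $\ZZ$-linear presentable stable category, put
\[
\partial\Phi=t\otimes_{\Lat}\Phi=\Bigl|\,[r]\mapsto\bigoplus_{N_0\to\dots\to N_r}t(N_r)\otimes\Phi(N_0)\Bigr|.
\]
This construction is exact in $\Phi$ and commutes with $\ZZ$-linear colimit-preserving functors. The object $\partial\Phi$ is built by colimits from the values of $\Phi$. For the functor $P_N=\ZZ[\Hom(N,-)]$ we have $\partial P_N\simeq t(N)$.

\begin{lemma}\label{lem:res}
For a simplicial abelian group $A$, evaluation gives a natural equivalence $\partial\bigl(N\mapsto\ZZ[N\otimes A]\bigr)\to A$.
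\end{lemma}

\begin{proof}
Both sides preserve weak equivalences and filtered colimits, and both are computed degreewise. We may therefore assume that $A\in\Lat$. The functor in question is then $P_{t(A)}$, and $t(t(A))=A$.
\end{proof}

Write $\Theta_j=\partial\Lambda^j$, where $\Lambda^j$ is the $j$-th exterior power. The following computation is standard in functor homology; compare \cite{FLS,FP}.

\begin{lemma}\label{lem:theta}
Let $\ell$ be a prime.
\begin{enumerate}
\item $\Theta_0=0$.
\item $\Theta_1$ has homology $\ZZ$ in degree $0$, $\ZZ/i$ in degree $2i-1>0$, and zero otherwise.
\item $\Theta_j[1/j!]=0$ for $j\ge2$.
\item $\Theta_\ell$ is $(\ell-1)$-connective, and $H_{\ell-1}(\Theta_\ell)=\ZZ/\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\Lambda^0=P_0$. The homology of $\Theta_1$ is the Mac Lane homology of $\ZZ$, which equals $\mathrm{THH}_*(\ZZ)$ \cite{PW}. So (2) is B\"okstedt's theorem; see \cite{FP} for an algebraic proof.

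For the rest we need Pirashvili's lemma: $\partial(\Phi\otimes\Psi)=0$ if $\Phi(0)=\Psi(0)=0$. To see this, resolve $\Phi$ and $\Psi$ by sums of the functors $\bar P_N=P_N/P_0$. Since $P_N\otimes P_{N'}=P_{N\oplus N'}$ and $t$ is additive, $\partial(\bar P_N\otimes\bar P_{N'})=0$.

After inverting $j!$, the functor $\Lambda^j$ is a retract of the $j$-th tensor power, which proves (3). The Koszul sequence
\[
0\to\Gamma^\ell\to\Gamma^{\ell-1}\otimes\Lambda^1\to\dots\to\Gamma^1\otimes\Lambda^{\ell-1}\to\Lambda^\ell\to0
\]
gives $\Theta_\ell\simeq\partial\Gamma^\ell[\ell-1]$, where $\Gamma^j$ denotes divided powers. The presentation $\ZZ[t(N)^2]\to\ZZ[t(N)]\to t(N)\to0$ shows that $H_0(\partial\Phi)$ is the cokernel of
\[
\Phi(\mathrm{sum})-\Phi(\mathrm{pr}_1)-\Phi(\mathrm{pr}_2)\colon\Phi(\ZZ^2)\to\Phi(\ZZ).
\]
For $\Phi=\Gamma^\ell$ this is the quotient of $\ZZ$ by the integers $\binom{\ell}{a}$ with $0<a<\ell$, which is $\ZZ/\ell$.
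\end{proof}

\subsection{The weight filtration}

\begin{proposition}\label{prop:motive}
The motive $P=\gamma^*\G$ has a filtration $\dots\to F^2P\to F^1P=P$ such that $F^jP$ is $j$-effective and
\[
\gr^jP\simeq\Theta_j\otimes\ZZ(j)[j].
\]
\end{proposition}

\begin{proof}
Let $T_N$ be the split torus with cocharacter lattice $N$. It represents $N\otimes\G$, so Lemma~\ref{lem:res} gives $P\simeq\partial(N\mapsto M(T_N))$. Let $f_j$ denote the $j$-effective cover in $\DM(k)$, and set $F^jP=\partial(N\mapsto f_jM(T_N))$.

A basis of $N$ identifies $M(T_N)$ with a tensor power of $\ZZ\oplus\ZZ(1)[1]$. Hence the slice $f_jM(T_N)/f_{j+1}M(T_N)$ is a finite sum of copies of $\ZZ(j)[j]$. Its group of maps to $\ZZ(j)[j]$ is the quotient of $H^{j,j}(T_N)$ by the multiples of elements of $K^M_{>0}(k)$. Since $\{\chi,\chi\}=\{\chi,-1\}$, symbols of characters identify this quotient with $\Lambda^jt(N)$, naturally in $N$.

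By cancellation, finite sums of copies of $\ZZ(j)[j]$ span a full subcategory equivalent to the ordinary category $\Lat$. The $j$-th slice is therefore $\Lambda^jN\otimes\ZZ(j)[j]$ as a functor of $N$. This gives the graded pieces, and $F^1P=P$ because $\Theta_0=0$.
\end{proof}

\section{Failure at every prime}\label{sec:fail}

We first record the agreement in degree zero, which follows from Morel's work.

\begin{lemma}\label{lem:H0}
The map $H_0(\mu_n)\colon H_0(B_n)\to K^M_n$ is an isomorphism.
\end{lemma}

\begin{proof}
Maps from $H_0(B_n)$ to a strictly $\Aone$-invariant sheaf $F$ are multilinear maps $\Gm^n\to F$. Pointed maps $\Gm^{\wedge n}\to F$ correspond to homomorphisms $K^{MW}_n\to F$ \cite[Theorem 3.37]{Mo12}. The relation $[ab]=[a]+[b]+\eta[a][b]$ shows that the multilinear ones are those which factor through $K^{MW}_n/\eta=K^M_n$.
\end{proof}

\begin{proposition}\label{prop:classes}
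Let $\ell$ be a prime and let $n\ge1$. In $\D(k)$ we have
\[
\Hom(B_n,Z_n\otimes\ZZ_{(\ell)})\cong\ZZ_{(\ell)},\qquad
\Hom\bigl(B_n,K^M_{n+\ell-1}/\ell\,[\ell-1]\bigr)\cong(\ZZ/\ell)^{\oplus n}.
\]
The group $\Sigma_n$ permutes the $n$ summands of the second group transitively.
\end{proposition}

\begin{proof}
By adjunction, we must compute maps out of $\gamma^*B_n=P^{\otimes n}$, which we may localize at $\ell$. Give it the tensor product filtration. This filtration is $\Sigma_n$-equivariant, it starts with $F^n=P^{\otimes n}$, and $F^j$ is $j$-effective. Put $m=n+\ell-1$. By Proposition~\ref{prop:motive} and Lemma~\ref{lem:theta}(3), we have $\gr^j=0$ for $n<j<m$, and
\[
\gr^n=\Theta_1^{\otimes n}\otimes\ZZ(n)[n],\qquad
\gr^m=\bigoplus_{r=1}^n\bigl(\Theta_1^{\otimes(r-1)}\otimes\Theta_\ell\otimes\Theta_1^{\otimes(n-r)}\bigr)\otimes\ZZ(m)[m].
\]
There are no nonzero maps from $F^{n+1}$ to shifts of $\ZZ_{(\ell)}(n)$. So the first group is $\Hom(\Theta_1^{\otimes n},\ZZ_{(\ell)})=\ZZ_{(\ell)}$.

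Let $K=K^M_m/\ell$. There are no nonzero maps from $F^{m+1}$ to shifts of $K$, so we get an exact sequence
\[
\Hom(\gr^n,K[\ell-1])\to\Hom(P^{\otimes n},K[\ell-1])\to\Hom(\gr^m,K[\ell-1])\to\Hom(\gr^n,K[\ell]).
\]
By Lemma~\ref{lem:theta}(2), the $\ell$-localization of $\Theta_1^{\otimes n}$ is the sum of $\ZZ_{(\ell)}$ and a $(2\ell-1)$-connective complex. Since $0<\ell-1<\ell<2\ell-1$, the outer terms vanish by \eqref{eq:contr}. By \eqref{eq:contr} and Lemma~\ref{lem:theta}(4), each of the $n$ summands of $\gr^m$ contributes $\ZZ/\ell$ to the third term. The symmetric group permutes these summands transitively.
\end{proof}

\begin{theorem}\label{thm:fail}
Let $n\ge2$ and let $\ell$ be a prime.
\begin{enumerate}
\item The complexes $B_n\otimes\ZZ_{(\ell)}$ and $Z_n\otimes\ZZ_{(\ell)}$ are not equivalent.
\item For each of $R=\ZZ_{(\ell)}$ and $R=\FF_\ell$, there is an $i$ with $1\le i\le\ell-1$ such that $H_i(\mu_n\otimes R)$ is not an isomorphism.
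\end{enumerate}
\end{theorem}

\begin{proof}
Let $K=K^M_{n+\ell-1}/\ell$. Let $\alpha\colon B_n\to K[\ell-1]$ generate the first summand in Proposition~\ref{prop:classes}, and let $s$ be the transposition $(1\,2)$. Then $\alpha\circ s$ lies in the second summand, so $\alpha\circ s\ne-\alpha$.

(1) The module $\Hom(B_n,Z_n\otimes\ZZ_{(\ell)})$ is free of rank one, and it contains the nonzero element $\mu_n$. By \eqref{eq:sign}, $s$ acts on it by $-1$. If one of its elements were an $\ell$-local equivalence, then $s$ would act by $-1$ on $B_n\otimes\ZZ_{(\ell)}$. This contradicts $\alpha\circ s\ne-\alpha$.

(2) Suppose otherwise. With Lemma~\ref{lem:H0}, we find that $\tau_{\le\ell-1}(\mu_n\otimes R)$ is an equivalence. For any complex $E$, maps $E\to K[\ell-1]$ are the same as $R$-linear maps $\tau_{\le\ell-1}(E\otimes R)\to K[\ell-1]$. Hence $\alpha$ factors through $\mu_n$. Then \eqref{eq:sign} gives $\alpha\circ s=-\alpha$, again a contradiction.
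\end{proof}

Taking $\ell=2$, we see that $H_1(\mu_n)$ is never an isomorphism for $n\ge2$.

\section{The range of agreement}\label{sec:range}

Throughout this section $n\ge2$. It is convenient to work also with the smash power over the sphere spectrum, $A_n=L(\G^{\wedge n})\in\SH^{S^1}(k)$. Let $C_n$ be the cone of the composite $A_n\to B_n\to Z_n$. It is connective.

\subsection{Effectivity of the cone}

\begin{proposition}\label{prop:eff}
The spectrum $C_n$ is $3$-effective.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:cited}(1), $Z_n$ is $n$-effective and $\G$ is $1$-effective. Hence $C_n$ is $n$-effective, and only the case $n=2$ remains.

We use the following observation. Let $H$ be a sheaf of grouplike monoids in spaces whose motivic suspension spectrum is $d$-effective. The skeletal filtration of $BH$ has quotients $\Sigma^rH^{\wedge r}$ for $r\ge1$. Thus $\Sigma^\infty BH$ is $d$-effective, and the cone of $\Sigma^\infty\Sigma H\to\Sigma^\infty BH$ is $2d$-effective. If $H=\Omega^\infty E$ with $E$ connective, then $E=\operatorname{colim}_r\Sigma^{-r}\Sigma^\infty B^rH$. It follows that the cone of $\Sigma^\infty H\to E$ is $2d$-effective.

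For $E=\G$, this shows that $\Sigma^\infty\Gm\to\G$ has a $2$-effective cone. Hence $\Sigma^\infty\Gm^{\wedge2}\to A_2$ has a $3$-effective cone. It remains to prove the same for the canonical map $u\colon\Sigma^\infty\Gm^{\wedge2}\to Z_2$.

Take the connective spectrum $E=\omega^\infty f_2\KGL$. The first two slices of $K$-theory are given by the rank and the determinant, so $\Omega^\infty E$ is motivically equivalent to $B\SL$. Since $\SL_2\simeq\Sigma\Gm^{\wedge2}$, we have maps
\[
\Sigma^\infty\Sigma^2\Gm^{\wedge2}\to\Sigma^\infty B\SL_2\to\Sigma^\infty B\SL\to E\to Z_2[2].
\]
Each has a $3$-effective cone. For the second map, this holds because the cofiber of $B\SL_{r-1}\to B\SL_r$ is the Thom space of a bundle of rank $r$. For the first and third it follows from the observation. The last has fiber $\omega^\infty f_3\KGL$, which is $3$-effective by Theorem~\ref{thm:cited}(1).

The composite is the shift of $au$ for some integer $a$. There are no nonzero maps from $3$-effective spectra to shifts of $Z_2$, so $u$ factors through $au$. As $u$ generates $\Hom(\Sigma^\infty\Gm^{\wedge2},Z_2)=\ZZ$, this forces $a=\pm1$.
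\end{proof}

\subsection{The case of finite coefficients}
Let $\ell$ be an odd prime invertible in $k$. Write $\FF=\FF_\ell$ and $M=M_{\FF}$. As in the computation of the motivic Steenrod algebra \cite{Vo,HKO}, we will read off a split Tate motive from its realization.

\begin{proposition}\label{prop:conn}
The motive $M(C_n)$ is $\ell$-connective.
\end{proposition}

\begin{proof}
Put $Y_r=M(Z_r[r])$. We have a cofiber sequence $X\to Y\to Q$, where
\[
X=M(A_n[n])=Y_1^{\otimes n},\qquad Y=Y_n,\qquad Q=M(C_n[n]).
\]
We must show that $Q$ is $(n+\ell)$-connective.

\emph{Step 1: reduction to slices.} Let $\mathcal T\subset\DM(k,\FF)$ be generated under colimits by the $\FF(b)[2b]$ with $b\ge0$. It is closed under tensor products. Inverting $e$ does not change mod $\ell$ motives. By Lemma~\ref{lem:res}, $Z_r[1/e][r]$ is built by colimits from the free $\ZZ$-modules on the powers of $K(\ZZ[1/e](r),2r)$. Since $\ZZ$ is a connective spectrum, it is also built by colimits from their suspension spectra. So Theorem~\ref{thm:cited}(5) gives $Y_r\in\mathcal T$, and hence $X,Y,Q\in\mathcal T$.

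Let $U\in\mathcal T$. Checking on generators, we see that $f_bU$ is $b$-connective, and that the $b$-th slice of $U$ is $V_b(U)\otimes\FF(b)$ for a $2b$-connective complex of vector spaces $V_b(U)$. This complex is unchanged by extension of the base field. Put $a_0=2n+2\ell-2$. It suffices to prove that
\begin{equation}\label{eq:goal}
V_b(Q)\text{ is $(a_0+1)$-connective for all }b\ge0.
\end{equation}
Indeed, $\FF(b)$ is $(-b)$-connective. So \eqref{eq:goal} makes every slice of $Q$ connective to degree $\max(a_0+1,2b)-b\ge n+\ell$, and $f_{n+\ell}Q$ is $(n+\ell)$-connective in any case. To prove \eqref{eq:goal}, we may assume that $k$ is algebraically closed.

\emph{Step 2: homology.} Now $H^{*,*}(k,\FF)=\FF[\tau]$, with $\tau$ in bidegree $(0,1)$. For $U\in\mathcal T$ and $b\ge0$, put $H_{a,b}(U)=\Hom(\FF(b)[a],U)$. The following facts are again checked on generators.
\begin{itemize}
\item $H_{a,b}(U)=0$ for $a<2b$.
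\item The cone of $\tau\colon\RHom(\FF(b+1),U)\to\RHom(\FF(b),U)$ is $V_b(U)$.
\item The functor $H_{*,0}$ satisfies the K\"unneth formula, and the dual of $H_{a,0}(U)$ is the \'etale cohomology group $H^a_{\text{\'et}}(U,\FF)$.
\end{itemize}
By the second fact, \eqref{eq:goal} follows if $H_{a,b}(Q)=0$ for $a\le a_0$. We will therefore show that $H_{a,b}(X)\to H_{a,b}(Y)$ is surjective for $a\le a_0$ and injective for $a<a_0$.

The motive $Y_r$ is the filtered colimit of the reduced motives of $K(\ZZ[1/e](r),2r+i)$, shifted by $-i$. By Theorem~\ref{thm:cited}(5), $X$ and $Y$ are thus filtered colimits of sums of shifted Tate motives. Consequently the maps
\begin{equation}\label{eq:inj}
\tau^b\colon H_{a,b}(U)\to H_{a,0}(U)\qquad(U=X,Y)
\end{equation}
are injective.

\emph{Step 3: \'etale realization.} The group $H^a_{\text{\'et}}(Y_r,\FF)$ consists of maps of \'etale sheaves of spectra $\ZZ(r)[2r]\to\FF[a]$. There are no nonzero maps from $\ZZ[1/\ell](r)$ to shifts of $\FF$. Moreover, $\ZZ(r)\otimes\QQ_\ell/\ZZ_\ell$ sheafifies to the constant sheaf $\QQ_\ell/\ZZ_\ell$ \cite[Theorem 10.2]{MVW}. Hence this group is the mod $\ell$ cohomology of the ordinary Eilenberg--Mac Lane spectrum of $\ZZ$ in degree $a-2r$.

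In degrees $a\le2r+2\ell-2$, a basis is therefore given by the fundamental class $\iota$, in degree $2r$, and its Steenrod power $\mathcal P^1\iota$, in degree $2r+2\ell-2$. By the K\"unneth formula, $H_{a,0}(X)$ has dimension one for $a=2n$ and vanishes for all other $a<a_0$.

\emph{Step 4: two cycles.} For $r\in\{1,\ell\}$, let $W_r=\PP^r\times(\PP^1)^{n-1}$. It has dimension $b_r=n+r-1$, so $2b_1=2n$ and $2b_\ell=a_0$. The line bundles $\mathcal O(1)$ on the factors define a map $\Sigma^\infty_+W_r\to A_n[n]$. The fundamental class of $W_r$ then gives an element $w_r\in H_{2b_r,b_r}(X)$.

The class $\iota$ pulls back to the product $x_1\cdots x_n$ of the hyperplane classes, which is nonzero on $W_1$. On $W_\ell$, the Cartan formula gives
\[
\mathcal P^1(x_1\cdots x_n)=x_1^\ell x_2\cdots x_n\ne0.
\]
So in both cases $\tau^{b_r}w_r$ maps to a generator of the one-dimensional space $H_{2b_r,0}(Y)$.

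By \eqref{eq:inj}, the image of $\tau^{b_r-b}w_r$ spans $H_{2b_r,b}(Y)$ for $b\le b_r$. All other groups $H_{a,b}(Y)$ with $a\le a_0$ vanish, by Steps 2 and 3. This proves surjectivity. For $a<a_0$, the map $H_{a,0}(X)\to H_{a,0}(Y)$ is injective by Step 3 and the case $r=1$. Injectivity for all $b$ then follows from \eqref{eq:inj}.
\end{proof}

\begin{theorem}\label{thm:range}
Suppose that $k$ is not formally real, and let $\ell$ be an odd prime invertible in $k$. Then $H_i(\mu_n/\ell)$ is an isomorphism for $i<\ell-1$, and an epimorphism with nonzero kernel for $i=\ell-1$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:eff} and~\ref{prop:conn}, Lemma~\ref{lem:hur} applies to $C_n/\ell$ and shows that it is $\ell$-connective.

The multiplication of ordinary spectra $\ZZ^{\wedge n}\to\ZZ$ has a cone that is $(2\ell-1)$-connective at $\ell$. Taking colimits, the same holds for the map from the smash product of any $n$ connective $\ZZ$-modules to their tensor product. Since $L$ preserves connectivity, it holds for $A_n\to B_n$.

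It follows that the cone of $\mu_n/\ell$ is $\ell$-connective. This proves everything except the statement about the kernel, which now follows from Theorem~\ref{thm:fail}(2).
\end{proof}

\begin{corollary}
Over any perfect field, $B_n[-n]$ has nonzero cohomology sheaves in infinitely many negative degrees. In particular, it violates Beilinson--Soul\'e vanishing.
\end{corollary}

\begin{proof}
We may assume that $k$ is algebraically closed. For each odd prime $\ell\ne e$ we have $H_{\ell-1}(B_n/\ell)\ne0$. So one of $H_{\ell-1}(B_n)$ and $H_{\ell-2}(B_n)$ is nonzero.
\end{proof}

\subsection{The case of rational coefficients}

\begin{theorem}\label{thm:rat}
The cone of $\mu_n\otimes\QQ$ is zero if $n$ is odd, and is equivalent to $\mathbf W\otimes\QQ[n]$ if $n$ is even. In particular, $\mu_n\otimes\QQ$ is an equivalence if and only if $n$ is odd or $k$ is not formally real.
\end{theorem}

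\begin{proof}
We tensor everything with $\QQ$ and omit this from the notation. Then $A_n\simeq B_n$, so the cone is $C_n$. Theorem~\ref{thm:cited}(4) and the monoidality of $\gamma^*$ give $\gamma^*C_n=0$. If $k$ is not formally real, then $\mathbf W\otimes\QQ=0$, and $C_n=0$ by Proposition~\ref{prop:eff} and Lemma~\ref{lem:hur}. If $k$ is formally real, it has characteristic zero. By base change we may then assume that $k=\QQ$.

We first compute $\re B_n$. For a commutative algebraic group $T$, Lemma~\ref{lem:res} identifies the real realization of the associated abelian sheaf with
\[
\partial\bigl(N\mapsto C_*(N\otimes T(\mathbf R);\QQ)\bigr).
\]
For $T=\Gm$ we have $T(\mathbf R)\simeq\ZZ/2$, so the same lemma gives $\re\G=\ZZ/2\otimes\QQ=0$. Hence $\re B_n=0$.

Next we compute $\re Z_n$. Consider the functor $\Pi$ given by $(\Pi E)(X)=E(X_{\QQ(i)})$, with its action of $\Delta=\operatorname{Gal}(\QQ(i)/\QQ)$. It commutes with colimits of presheaves and with the singular construction. It preserves Nisnevich local equivalences, because a finite algebra over a henselian local ring is a product of henselian local rings. Thus $\Pi$ commutes with $L$.

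Transfers give $Z_n\simeq(\Pi Z_n)^\Delta$. The non-real case, applied to $\QQ(i)$, shows that $\Pi\mu_n$ is an equivalence. Therefore
\[
\re Z_n\simeq\bigl(\re\Pi(\G^{\otimes n})\bigr)^\Delta.
\]
The natural map $(\Pi\G)^{\otimes n}\to\Pi(\G^{\otimes n})$ is a real \'etale local equivalence. Indeed, if $\mathcal O$ is henselian local with real closed residue field, then $\mathcal O[i]$ is henselian local, and both stalks are $(\mathcal O[i]^\times\otimes\QQ)^{\otimes n}$. Hence $\re Z_n\simeq((\re\Pi\G)^{\otimes n})^\Delta$.

The sheaf $\Pi\G$ comes from a torus with real points $\mathbf C^\times$, and $H_j(N\otimes\mathbf C^\times;\QQ)=\Lambda^jN\otimes\QQ$. Lemma~\ref{lem:theta} thus gives $\re\Pi\G\simeq\QQ[1]$, with conjugation acting by $-1$. We conclude that
\[
\re C_n\simeq\re Z_n\simeq\begin{cases}0&n\text{ odd},\\ \QQ[n]&n\text{ even}.\end{cases}
\]

For odd $n$, Lemma~\ref{lem:hur} and \S\ref{ssec:real} now give $C_n=0$. For even $n$, adjunction provides a map $C_n\to\mathcal W[n]$ that becomes an equivalence under $\re$. Its cone $E$ is bounded below and $3$-effective, by Proposition~\ref{prop:eff} and \S\ref{ssec:real}.

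We also have $\gamma^*\mathcal W=0$. Indeed, $\mathcal W$ vanishes on $\QQ(i)$-schemes, so it has no nonzero maps to objects in the image of $\Pi$, and every $\gamma_*U$ is a retract of $\Pi\gamma_*U$. Hence $\gamma^*E=0$ and $\re E=0$, and Lemma~\ref{lem:hur} gives $E=0$.
\end{proof}

\begin{example}
Let $F$ be a number field with $r_1$ real and $r_2$ complex places. By Borel's theorem \cite{Bo}, $H^0(F,\QQ(n))=0$, while $H^1(F,\QQ(n))$ has dimension $r_1+r_2$ for odd $n\ge3$ and $r_2$ for even $n$. For even $n$, Theorem~\ref{thm:rat} gives an exact sequence
\[
0\to W(F)\otimes\QQ\to H^1(F,B_n[-n])\otimes\QQ\to H^1(F,\QQ(n))\to0.
\]
The first term has dimension $r_1$. So $H^1(F,B_n[-n])$ has rank $r_1+r_2$ for every $n\ge2$: without transfers, the dependence of Borel's ranks on the parity of $n$ disappears.
\end{example}

\end{document}
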